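\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm,includefoot]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\zX}{\mathcal{X}}

\title{A short proof of the structure theorem for strong immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A \emph{strong immersion} of a graph $F$ in a graph $G$ represents the vertices of $F$ by distinct vertices of $G$, and the edges of $F$ by edge-disjoint paths that pass through none of these vertices. Dvo\v{r}\'ak and Wollan proved that a graph with no strong immersion of $F$ is path-like along each of its highly edge-connected sets, and deduced a global structure theorem. We give a short self-contained proof of both results, with bounds polynomial in the size of $F$.
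\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite. Loops and parallel edges are allowed, and a loop is counted twice in the degree of its vertex.

For each of the standard containment relations, one may ask what a graph looks like when it does not contain a given graph. Robertson and Seymour~\cite{RS} answered this question for minors, and Grohe and Marx~\cite{GM} for topological minors. We are concerned with immersions. An \emph{immersion} of $F$ in $G$ is a map $\theta$ with the following properties.
\begin{itemize}
\item The vertices of $F$ are sent to distinct vertices of $G$, called the \emph{branch vertices}.
\item The edges of $F$ are sent to pairwise edge-disjoint connected subgraphs of $G$.
\item For an edge $e$ with ends $u$ and $v$, the subgraph $\theta(e)$ contains $\theta(u)$ and $\theta(v)$. When $u=v$, it contains a cycle through $\theta(u)$.
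\end{itemize}
The immersion is \emph{strong} if no subgraph $\theta(e)$ contains a branch vertex other than the images of the ends of $e$. Strong immersions can be composed, so this containment relation is transitive.

For immersions that need not be strong, the question has a short answer, found by DeVos, McDonald, Mohar and Scheide~\cite{DMMS} and by Wollan~\cite{W}. It rests on the fact that a large, highly edge-connected set of vertices forces an immersion of a clique. This fails for strong immersions: a long path whose edges have high multiplicity contains no strong immersion of a triangle. Marx and Wollan~\cite{MW} showed that all highly edge-connected graphs with no strong immersion of a large clique resemble this example. Dvo\v{r}\'ak and Wollan~\cite{DW} then obtained a description of this kind for every highly edge-connected set in an arbitrary graph, and with it a general structure theorem. A counterpart for excluded walls was later given by Diestel, Jacobs, Knappe and Wollan~\cite{DJKW}.

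We recall the definitions of~\cite{DW}. A set $W\subseteq V(G)$ is \emph{$k$-edge-connected} in $G$ if every edge cut of $G$ with vertices of $W$ on both sides has at least $k$ edges. A \emph{near-partition} is a partition in which empty parts are permitted. For $X\subseteq V(G)$, a \emph{path-like decomposition} $\PP$ of $G$ with respect to $X$ consists of an ordering $x_1,\ldots,x_t$ of $X$ and a near-partition of $V(G)\setminus X$ into \emph{bags} $B_0,\ldots,B_t$. We picture these in the order
\[
B_0,\ x_1,\ B_1,\ x_2,\ \ldots,\ x_t,\ B_t .
\]
The \emph{$x_i$-cut} consists of the edges with one end strictly before $x_i$ and the other strictly after $x_i$. The \emph{width} of $\PP$ is the largest size of an $x_i$-cut, or $0$ if $t=0$. A set $Z$ is \emph{$p$-bounded} in $\PP$ if $|Z\cap X|$ plus the number of bags meeting $Z$ is at most $p$. Finally, $W$ is \emph{$\alpha$-linear} if, for some $A\subseteq W$ with $|A|\le\alpha$, the graph $G-A$ has a path-like decomposition with respect to $W\setminus A$ of width less than $\alpha$ in which each vertex of $A$ has an $\alpha$-bounded neighborhood.

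Our purpose is to give a simpler proof of the main theorem of~\cite{DW}, which is the first sentence below. The second sentence is a by-product of the proof.

\begin{theorem}\label{thm-main}
For each graph $F$ there is an integer $\alpha$ such that, in any graph with no strong immersion of $F$, all $\alpha$-edge-connected sets are $\alpha$-linear. If $F$ has at least two vertices and at least one edge, one can take $\alpha=8|V(F)|^2|E(F)|^2$.
\end{theorem}

The proof in~\cite{DW} depends on the main theorem of Dvo\v{r}\'ak and Klimo\v{s}ov\'a~\cite{DK}, which finds $F$ in a graph containing a large immersed star with well-connected branch vertices. That theorem is proved by Mader's splitting-off theorem and a long sequence of reductions, and it makes $\alpha$ larger than $(2k+1)^{8k+4}$, where $k=\max\{\Delta(F),3\}$. It is applied repeatedly to analyze an auxiliary graph on $W$, which is then ordered using a lemma of~\cite{MW} on graphs with no $K_{1,|V(F)|}$ minor.

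We use none of these results. The theorem of~\cite{DK} assumes only $k$-edge-connectivity, whereas in Theorem~\ref{thm-main} we are free to assume much more. With the extra connectivity, what we need from it follows from a pigeonhole argument (Lemma~\ref{lem-fan}). In place of the auxiliary graph we use one greedy search of $W$, which produces the set $A$, the ordering and the small cuts together (Lemma~\ref{lem-order}). The remaining two steps, building $F$ from paths to a common vertex and forming bags from minimum cuts, follow~\cite{DW} and are proved here in full.

Section~\ref{sec:struct} derives the global structure theorem from Theorem~\ref{thm-main}, and Section~\ref{sec:decomp} proves Theorem~\ref{thm-main}. In Section~\ref{sec:lower} we observe that for cliques, $\alpha$ must grow at least quadratically.

We write $G[X]$ for the subgraph induced by $X$, $G-X$ for the graph obtained by deleting $X$, and $\delta(X)$ for the set of edges with exactly one end in $X$. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. A \emph{$W$-path} is a path with two distinct ends in $W$ and no other vertex in $W$. The proof of Theorem~\ref{thm-main} uses two classical facts. One is the integral max-flow min-cut theorem, including the edge version of Menger's theorem. The other is Tur\'an's theorem, in the form that a simple graph with $r$ vertices and average degree at most $d$ has an independent set of size at least $r/(d+1)$.

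\section{A structure theorem}\label{sec:struct}

The global theorem is stated in terms of the following decompositions, introduced in~\cite{W}.

\begin{definition}
A \emph{tree-cut decomposition} $(T,\zX)$ of $G$ consists of a tree $T$ and a near-partition $\zX=(X_t:t\in V(T))$ of $V(G)$. Each edge of $T$ divides the sets $X_t$ into two groups, and so determines an edge cut of $G$. The \emph{adhesion} is the largest size of such a cut, or $0$ if $T$ has no edge.

For $t\in V(T)$, let $Z_1,\ldots,Z_l$ be the unions of the sets $X_s$ over the components of $T-t$. The \emph{torso} at $t$ is obtained from $G$ by identifying each $Z_i$ to one vertex $z_i$ and deleting the loops at $z_i$.
\end{definition}

A graph is \emph{$\alpha$-basic} if its vertices of degree at least $\alpha$ form an $\alpha$-linear set. The next statement is Theorem~4 of~\cite{DW}, where it is derived by induction over edge sums. We instead use a Gomory--Hu tree, as DeVos et al.~\cite{DMMS} did for ordinary immersions.

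\begin{theorem}\label{thm-struct}
Let $F$ be a graph and let $\alpha$ be as in Theorem~\ref{thm-main}. Every graph $G$ with no strong immersion of $F$ has a tree-cut decomposition of adhesion less than $\alpha$ whose torsos are all $\alpha$-basic.
\end{theorem}

\begin{proof}[Proof (assuming Theorem~\ref{thm-main})]
We may assume that $V(G)\neq\emptyset$. By the theorem of Gomory and Hu~\cite{GH}, there is a tree $T_0$ on $V(G)$ such that, for each edge $uv$ of $T_0$, the two components of $T_0-uv$ are the sides of a minimum edge cut of $G$ separating $u$ from $v$. Contract every edge of $T_0$ whose cut has size at least $\alpha$. Call the resulting tree $T$, and let $X_t$ be the set of vertices contracted to $t$. This is a tree-cut decomposition of adhesion less than $\alpha$. Each $X_t$ is $\alpha$-edge-connected in $G$, because a cut that splits $X_t$ separates the ends of a contracted edge.

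Let $H$ be the torso at $t$, with $Z_i$ and $z_i$ as above. Each $\delta(Z_i)$ is a minimum cut separating some $u_i\in Z_i$ from a vertex outside $Z_i$. By Menger's theorem, $G[Z_i]$ therefore contains edge-disjoint paths, one for each $e\in\delta(Z_i)$, joining $u_i$ to the end of $e$ in $Z_i$. Send each $z_i$ to $u_i$, keep the vertices of $X_t$ in place, and extend the edges of $H$ by these paths. This is a strong immersion of $H$ in $G$, so $H$ has no strong immersion of $F$.

The vertices $z_i$ have degree less than $\alpha$. Hence the vertices of degree at least $\alpha$ in $H$ lie in $X_t$. They form an $\alpha$-edge-connected set in $H$, since every edge cut of $H$ comes from an edge cut of $G$. By Theorem~\ref{thm-main}, $H$ is $\alpha$-basic.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec:decomp}

As in~\cite{DW}, we keep track of the three parameters separately. A set $W\subseteq V(G)$ is \emph{$(a,w,p)$-linear} if, for some $A\subseteq W$ with $|A|\le a$, the graph $G-A$ has a path-like decomposition with respect to $W\setminus A$ of width less than $w$ in which each vertex of $A$ has a $p$-bounded neighborhood.

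\begin{theorem}\label{thm-strong}
Let $F$ be a graph with $n\ge 2$ vertices and at least one edge, and let $m=2|E(F)|$. If $G$ has no strong immersion of $F$, then every $2m^2n^2$-edge-connected set $W\subseteq V(G)$ is $(2n,\,2m^2n,\,8mn)$-linear.
\end{theorem}

Since $mn\ge4$, each of the three parameters is at most $2m^2n^2=8|V(F)|^2|E(F)|^2$. Thus Theorem~\ref{thm-strong} gives Theorem~\ref{thm-main} for these graphs $F$. Any other $F$ is a subgraph of such a graph $F'$, and a graph that excludes $F$ also excludes $F'$.

Throughout this section $F$, $n$, $m$, $G$ and $W$ are as in Theorem~\ref{thm-strong}. We may assume that $W\ne\emptyset$, as otherwise a single bag suffices. Put
\[
r=2mn,\qquad w=mr,\qquad \alpha=nw,
\]
so that $W$ is $\alpha$-edge-connected.

\begin{observation}\label{obs-union}
Let $C$ and $S$ be $m$-edge-connected sets in a graph. If they intersect, or are joined by $m$ edge-disjoint paths, then $C\cup S$ is $m$-edge-connected.
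\end{observation}

Indeed, a cut with fewer than $m$ edges splits neither set and cannot separate one from the other.

The exclusion of $F$ enters only through the next lemma. Its proof is the multistar construction of~\cite{DK} and~\cite[Lemma~8]{DW}.

\begin{lemma}\label{lem-star}
Let $Z\subseteq V(G)$ and $c\in V(G)\setminus Z$. If $\{c,z\}$ is $m$-edge-connected in $G-(Z-z)$ for every $z\in Z$, then $|Z|<n$.
\end{lemma}
\begin{proof}
Suppose not. The hypothesis passes to subsets of $Z$, so we may assume that $Z=V(F)$. Form a network by replacing each non-loop edge of $G$ with two opposite arcs of capacity one, deleting all arcs that enter a vertex of $Z$, and then adding a source $s$ with an arc of capacity $\deg_F(z)$ to each $z\in Z$.

Let $R$ be a set of vertices containing $s$ but not $c$. If $R$ contains some $z\in Z$, then each of $m$ edge-disjoint paths from $z$ to $c$ in $G-(Z-z)$ supplies an arc leaving $R$. Otherwise all the arcs from $s$ leave $R$, and their total capacity is $m$. So there is an integral flow of value $m$ from $s$ to $c$, and we may choose it to contain no directed cycle. It decomposes into $m$ edge-disjoint paths of $G$ ending in $c$. Exactly $\deg_F(z)$ of them start at $z$, and each meets $Z$ only in its first vertex.

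Assign the paths starting at $z$ bijectively to the ends of edges of $F$ at $z$, and map each edge of $F$ to the union of its two paths. For a loop at $z$, the union of two edge-disjoint paths from $z$ to $c$ contains a cycle through $z$. This is a strong immersion of $F$ in $G$, a contradiction.
\end{proof}

Call a non-empty set $C\subseteq W$ \emph{solid} if it is $m$-edge-connected in $G-(W\setminus C)$. In particular, every one-element subset of $W$ is solid. The following lemma is our substitute for the theorem of~\cite{DK}.

\begin{lemma}\label{lem-fan}
If $C$ is solid, then any family of edge-disjoint $W$-paths from $C$ to $W\setminus C$ has fewer than $r$ distinct ends in $W\setminus C$.
\end{lemma}
\begin{proof}
Suppose that $X$ is a set of $r$ such ends, and for each $y\in X$ let $P_y$ be a path of the family ending in $y$. Fix $c\in C$. For each $x\in X$, choose a set $S_x\subseteq X$ which is maximal subject to the following conditions: $x\in S_x$, $|S_x|\le m$, and $S_x$ is $m$-edge-connected in $G_x=G-(X\setminus S_x)$. The set $\{x\}$ satisfies them, so $S_x$ exists.

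\begin{claim}\label{cl-centre}
The set $\{c,x\}$ is $m$-edge-connected in $G_x$.
\end{claim}
\begin{proof}
The set $C$ is $m$-edge-connected in $G_x$, because $G_x$ contains $G-(W\setminus C)$. If $|S_x|=m$, then the $m$ paths $P_y$ with $y\in S_x$ join $C$ to $S_x$ in $G_x$, and Observation~\ref{obs-union} applies.

Now let $|S_x|<m$. Take $mr\le\alpha$ edge-disjoint paths from $x$ to $c$ in $G$, and stop each at its first vertex in $(X\setminus S_x)+c$. This set has at most $r$ elements, so $m$ of the paths stop at the same vertex $y$. If $y\ne c$, then by Observation~\ref{obs-union} the set $S_x+y$ is $m$-edge-connected in $G-(X\setminus(S_x+y))$, contrary to maximality. Hence $y=c$, and these $m$ paths lie in $G_x$.
\end{proof}

Form a simple graph on $X$ by joining each $x$ to the other elements of $S_x$. Its average degree is at most $2m-2$, so it has an independent set $Z$ with $|Z|\ge r/(2m-1)\ge n$. For $z\in Z$ we have $Z\cap S_z=\{z\}$, and thus $G_z$ is a subgraph of $G-(Z-z)$. Claim~\ref{cl-centre} now contradicts Lemma~\ref{lem-star}.
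\end{proof}

For a solid set $C$, let
\[
\overline{C}=\{y\in W: C+y\text{ is solid}\}.
\]
Note that $C\subseteq\overline C$. We need three properties of this set.

\begin{lemma}\label{lem-solid}
Let $C$ be solid.
\begin{enumerate}[\rm(a)]
\item If $C'$ is solid and $C\subseteq C'$, then $\overline{C}\subseteq\overline{C'}$.
\item $|\overline{C}\setminus C|<n$.
\item Any family of edge-disjoint $W$-paths from $C$ to $W\setminus\overline{C}$ has fewer than $w$ members.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $y\in\overline C$ and apply Observation~\ref{obs-union} to $C+y$ and $C'$ in $G-(W\setminus(C'+y))$. For (b), apply Lemma~\ref{lem-star} with $Z=\overline C\setminus C$ and any $c\in C$. For (c), each $y\in W\setminus\overline C$ is an end of fewer than $m$ of the paths, since otherwise $C+y$ would be solid by Observation~\ref{obs-union}. By Lemma~\ref{lem-fan} there are fewer than $r$ such ends, and so fewer than $mr=w$ paths.
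\end{proof}

We now order $W$ by growing a solid set one vertex at a time. The search continues with a newly available vertex whenever there is one, and sets a vertex aside if adding it would make nothing new available. It resembles the greedy construction of spanning trees with many leaves, as in Kleitman and West~\cite{KW}.

\begin{lemma}\label{lem-order}
There are a set $A\subseteq W$ with $|A|<2n$ and an ordering $x_1,\ldots,x_t$ of $W\setminus A$ such that, for each $i$, the graph $G-(A+x_i)$ does not contain $w$ edge-disjoint paths from $\{x_1,\ldots,x_{i-1}\}$ to $\{x_{i+1},\ldots,x_t\}$.
\end{lemma}
\begin{proof}
Fix $c\in W$. We maintain a solid set $C$ and a set $D\subseteq\overline C\setminus C$, starting with $C=\{c\}$ and $D=\emptyset$. As long as $\overline C\neq C\cup D$, we start a new \emph{round} by choosing a vertex $y\in\overline C\setminus(C\cup D)$ and processing it. To \emph{process} $y$ is to do the following.
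\begin{itemize}
\item If $\overline{C+y}=\overline C$, add $y$ to $D$ and end the round.
\item Otherwise, choose $y'\in\overline{C+y}\setminus\overline C$, add $y$ to $C$, and process $y'$.
\end{itemize}
The vertex about to be processed always lies in $\overline C\setminus(C\cup D)$. Hence $C$ stays solid, no vertex is processed twice, and the procedure terminates. By Lemma~\ref{lem-solid}(a), the inclusion $D\subseteq\overline C\setminus C$ is preserved. Each round adds one vertex to $D$, so by Lemma~\ref{lem-solid}(b) there are at most $n-1$ rounds.

For a processed vertex $y$, let $C_y$ be the value of $C$ just before $y$ is processed. From now on $C$ and $D$ denote the final sets, so that $\overline C=C\cup D$.

\begin{claim}\label{cl-all}
$W=C\cup D$.
\end{claim}
\begin{proof}
Suppose that $R=W\setminus\overline C$ is non-empty. There are $\alpha$ edge-disjoint paths from $c$ to $R$, and each contains a $W$-path from $C\cup D$ to $R$. By Lemma~\ref{lem-solid}(c), fewer than $w$ of these $W$-paths start in $C$. For $y\in D$, the set $C_y+y$ is solid and $\overline{C_y+y}=\overline{C_y}\subseteq\overline C$. So, again by Lemma~\ref{lem-solid}(c), fewer than $w$ of them start at $y$. Therefore $\alpha<(1+|D|)w\le nw$, a contradiction.
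\end{proof}

Let $A$ consist of $c$ and the first and last vertex of each round. Then $D\subseteq A$ and $|A|\le 2n-1$. By Claim~\ref{cl-all} all vertices of $W\setminus A$ were processed and added to $C$. List them as $x_1,\ldots,x_t$ in the order of processing.

Fix $i$. Clearly $x_1,\ldots,x_{i-1}\in C_{x_i}$. Let $j>i$, and let $y$ be the vertex processed immediately before $x_j$. Since $x_j$ is not the first vertex of its round, it was chosen outside $\overline{C_y}$. Moreover $C_{x_i}\subseteq C_y$, because $y$ is $x_i$ or is processed after it. Hence $x_j\notin\overline{C_{x_i}}$ by Lemma~\ref{lem-solid}(a).

Every path in $G-(A+x_i)$ from $\{x_1,\ldots,x_{i-1}\}$ to $\{x_{i+1},\ldots,x_t\}$ contains a $W$-path between these two sets, and thus a $W$-path from $C_{x_i}$ to $W\setminus\overline{C_{x_i}}$. The lemma follows from Lemma~\ref{lem-solid}(c).
\end{proof}

It remains to distribute the other vertices into bags. The next lemma combines Claims~3 and~4 of~\cite{DW}. Breaking ties by weights lets us prove both with one exchange.

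\begin{lemma}\label{lem-bags}
Let $H$ be a graph and let $X=\{x_1,\ldots,x_t\}$ be a set of $t\ge1$ of its vertices. Suppose that for each $i$, the graph $H-x_i$ does not contain $w$ edge-disjoint paths from $\{x_1,\ldots,x_{i-1}\}$ to $\{x_{i+1},\ldots,x_t\}$. Then $H$ has a path-like decomposition with this ordering of $X$ and of width less than $w$, such that $B_0=\emptyset$ and, for $1\le i<t$, each component of $H[B_i]$ has a neighbor in $\{x_i,x_{i+1}\}$.
\end{lemma}
\begin{proof}
Call $L\subseteq V(H)$ an \emph{$i$-separator} if $L\cap X=\{x_1,\ldots,x_{i-1}\}$, and let $s_i(L)$ be the number of edges of $H-x_i$ with exactly one end in $L$. Give the vertices of $H$ the weights $\frac12,\frac14,\frac18,\ldots$, so that distinct sets have distinct total weights, all less than $1$. Let $L_i$ be the unique $i$-separator minimizing $s_i(L)$ plus the weight of $L$. Then $L_1=\emptyset$, and $s_i(L_i)<w$ by Menger's theorem.

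Fix $i<t$ and write $L=L_i$ and $M=L_{i+1}$. Let $S$ consist of $L\setminus M$ together with the vertices of all components of $H[M\setminus(L+x_i)]$ that have no neighbor in $\{x_i,x_{i+1}\}$. We show that $S=\emptyset$.

Each vertex of $S$ lies in exactly one of $L$ and $M$. Move it to the other, and call the resulting sets $L'$ and $M'$. As $S\cap X=\emptyset$, these are an $i$-separator and an $(i+1)$-separator, and the sum of the two weights has not changed. We compare the contributions of an edge to $s_i(L)+s_{i+1}(M)$ and to $s_i(L')+s_{i+1}(M')$. They are equal if both ends or neither end lies in $S$. For an edge $uv$ with $u\in S$ and $v\notin S$, there are two cases.
\begin{itemize}
\item Suppose that $v\ne x_{i+1}$ and that $v$ lies in both or neither of $L$ and $M$. Then also $v\neq x_i$, and the edge contributes exactly $1$ to each sum.
\item Otherwise $v\in(M\setminus L)+x_{i+1}$. The definition of $S$ then forces $u\in L\setminus M$, so $u\in M'\setminus L'$. Neither end of the edge is in $L'$, and either both ends are in $M'$ or $v=x_{i+1}$. Thus the edge contributes $0$ to the second sum.
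\end{itemize}
Hence $s_i(L')+s_{i+1}(M')\le s_i(L)+s_{i+1}(M)$. The uniqueness of the minimizers gives $L'=L$, that is, $S=\emptyset$.

In particular, $L_i+x_i\subseteq L_{i+1}$ for every $i<t$. Set $B_0=\emptyset$, $B_i=L_{i+1}\setminus(L_i+x_i)$ for $1\le i<t$, and $B_t=V(H)\setminus(L_t+x_t)$. In this decomposition the $x_i$-cut has size $s_i(L_i)<w$, and the statement about components follows from $S=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-strong}]
Take $A$ and $x_1,\ldots,x_t$ from Lemma~\ref{lem-order}. If $t=0$, the single bag $V(G)\setminus A$ suffices. Otherwise, apply Lemma~\ref{lem-bags} to $G-A$ to obtain a decomposition $\PP$ of width less than $w=2m^2n$.

Let $u\in A$, and let $I$ be the set of indices $i$ with $1\le i<t$ such that $u$ has a neighbor in $B_i+x_i$. For each $i\in I$ there is a $W$-path which is either an edge $ux_i$, or runs from $u$ through a component of $G[B_i]$ to $x_i$ or $x_{i+1}$. These paths are edge-disjoint, and each $x_j$ is an end of at most two of them. Lemma~\ref{lem-fan}, applied to the solid set $\{u\}$, gives $|I|\le 2(r-1)$. Every neighbor of $u$ in $G-A$ lies in $B_i+x_i$ for some $i\in I\cup\{t\}$. So the neighborhood of $u$ is $4r$-bounded in $\PP$, and $4r=8mn$.
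\end{proof}

\section{A lower bound}\label{sec:lower}

Dvo\v{r}\'ak and Wollan~\cite[Section~4]{DW} showed that the conclusions of Theorems~\ref{thm-main} and~\ref{thm-struct} in turn exclude a strong immersion of a large clique. We close with a remark on the size of $\alpha$. For $F=K_n$, Theorem~\ref{thm-main} gives $\alpha\le 2n^6$. A variant of an example from the introduction of~\cite{DW} shows that the exponent cannot be reduced below $2$.

\begin{theorem}\label{thm-lower}
Let $n$ and $\alpha$ be positive integers with $3\alpha<\lfloor n^2/4\rfloor$. Then there is a graph $G$ with no immersion of $K_n$ such that $V(G)$ is $\alpha$-edge-connected but not $\alpha$-linear.
\end{theorem}
\begin{proof}
Take vertices $v_1,\ldots,v_{3\alpha+3}$, and join any two whose indices differ by $1$ or $2$ by $\alpha$ parallel edges. Clearly $V(G)$ is $\alpha$-edge-connected. If $K_n$ were immersed in $G$, some set $\{v_1,\ldots,v_j\}$ would contain exactly $\lfloor n/2\rfloor$ branch vertices, and at least $\lfloor n^2/4\rfloor$ edges would leave it. But at most $3\alpha$ edges leave any such set.

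A set $A$ of at most $\alpha$ vertices misses three consecutive vertices, and these are pairwise joined by $\alpha$ edges. In any ordering of $V(G)\setminus A$, the cut at the middle one of the three therefore has at least $\alpha$ edges. Hence $V(G)$ is not $\alpha$-linear.
\end{proof}

\end{document}
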